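# Deterministic Codes Attain the Random-Code Capacity of Constrained Arbitrarily Varying Channels with an Informed Encoder

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the deterministic-code capacity of every finite-alphabet arbitrarily varying channel with input and state constraints, when the encoder knows the state sequence non-causally. It equals the random-code capacity, even under the maximal error criterion. This equality was previously known only without constraints, or under an additional condition on the channel. The proof combines random binning with a decoder that settles ambiguities by a random tournament. It applies to any finite family of channels with an informed encoder: at a fixed error level, removing common randomness costs at most on the order of the square root of the logarithm of the number of channel–message pairs. We show that this order is optimal. Under the average error criterion, we also prove that the two capacities coincide when the encoder sees the states causally or strictly causally, through an arbitrarily noisy channel of full rank. Symmetrizability plays no role in any of these models.

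## 1 Introduction

The arbitrarily varying channel (AVC), introduced by Blackwell, Breiman and Thomasian in 1960 [6], is a memoryless channel whose states are chosen by a jammer who knows the code. Its capacity depends on whether the encoder and the decoder share a secret key (random codes) or not (deterministic codes). Ahlswede [1] proved that, for average error, the deterministic-code capacity is either zero or equal to the random-code capacity, because a short prefix can carry the key. This argument fails when the jammer has a cost budget, since the budget can be concentrated on the prefix. Indeed, Csiszár and Narayan [8, 9] showed that under constraints the deterministic-code capacity may lie strictly between these two values. The obstacle is symmetrization, in which the jammer imitates a second transmitter.

Channels with random states known to the encoder were solved by Shannon [21] in the causal case and by Gel'fand and Pinsker [12] in the non-causal case. In 1986, Ahlswede [2] solved the unconstrained AVC with non-causal state information. The constrained problem was taken up by Pereg and Steinberg [19], whose results are the closest to ours. They found the random-code capacity in the non-causal case, and in the causal case when only the jammer is constrained. In each case they gave a sufficient condition on the channel for deterministic codes to attain it. To our knowledge, the deterministic-code capacity of a general constrained channel has remained open.

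We show that no condition on the channel is needed. For non-causal information this gives a single-letter formula, valid for maximal error. It follows from a one-shot theorem that removes common randomness from any code with an informed encoder, at a price whose order we show to be optimal. For causal information, we prove the equality of the two capacities for average error under both constraints. The equality persists when the encoder sees only noisy versions of past states.

Our starting point is the treatment of binning codes by Tamir and Merhav [22], who derived typical-code and expurgated exponents for random states. They first pass to *good codes*, in which every bin contains many usable codewords for every state sequence simultaneously. They then decode a codeword rather than a bin, and bound the error by counting the competitors that are actually present in the code. Uniformity over the state sequence is what an AVC calls for, and we follow the same plan. The new difficulty is that the jammer can create dangerous competitors, so they cannot be expurgated in advance. In a good code, however, they are few, and the encoder can compute them. We fix a winner for each pair of codewords, and the encoder uses the freedom within its bin to select a codeword that defeats all of its dangerous competitors.

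Several other ingredients are borrowed. Type-dependent binning with penalized maximum mutual information (MMI) decoding, also used in [22], is due to Moulin and Wang [17]. Keeping several codewords per message against worst-case states goes back to [4, 14], and key reduction is from [1]. List decoding followed by disambiguation appears in [15], where a shared key is used; for list codes on constrained AVCs, see [20]. Erdős [11] showed that in a random tournament every small set has a common winner. Our lower bound uses the sparse strategies of [3, 16], and our causal scheme adapts the use of nonces in authentication [18].

Section 2 fixes the notation. Section 3 treats non-causal information, and Section 4 treats causal and strictly causal information. Section 5 contains the main construction. The remaining proofs are in the appendices.

## 2 Notation Conventions

Alphabets are finite, logarithms are natural, and $[n]=\{1,\dots,n\}$. Vectors of length $n$ are written in bold face. The binary entropy function is $h_2$, and $\hat I(\mathbf u;\mathbf y)$ is the mutual information of the joint type of $(\mathbf u,\mathbf y)$. We write $I(P,W)$ for the mutual information across a channel $W$ with input law $P$. The norm $\|\cdot\|$ of a matrix is the largest absolute value of its entries.

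We use the Hoeffding–Azuma inequality: a sum of $j$ martingale differences, each confined to an interval of length $c$, exceeds $t>0$ with probability at most $\exp\{-2t^2/(jc^2)\}$.

We also use two estimates from the method of types [7]. Let $P_{SU}$ be a joint type, let $\mathbf U$ be uniform on the type class of $P_U$, let $\mathbf s$ have type $P_S$, and fix $\mathbf y$. Then

$$\Pr\{(\mathbf s,\mathbf U)\text{ has type }P_{SU}\}\ge (n+1)^{-|\mathcal S||\mathcal U|}e^{-nI(U;S)},\tag{1}$$

$$\Pr\{\hat I(\mathbf U;\mathbf y)\ge a\}\le (n+1)^{|\mathcal U|(|\mathcal Y|+1)}e^{-na}.\tag{2}$$

## 3 Non-Causal State Information

### 3.1 Setup, Preliminaries, and Objectives

Consider first a finite family of channels $\{W_s:s\in\Omega\}$ with common input and output alphabets. A *deterministic code* with $M$ messages consists of an encoder $f(m,s)$, which knows $s$, and a decoder $g(y)\in[M]$, which does not. Let

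$$e(m,s)=W_s\big(\{y:g(y)\ne m\}\,\big|\,f(m,s)\big).$$

The *maximal error* is $\max_{m,s}e(m,s)$, and the *average error* is $\max_s M^{-1}\sum_m e(m,s)$. A *random code* is a random pair $(f,g)$. Its error is $\max_s\mathbb E\big[M^{-1}\sum_m e(m,s)\big]$.

The constrained AVC is the following special case. Fix a channel $W(y|x,s)$, nonnegative costs $\phi$ on $\mathcal X$ and $l$ on $\mathcal S$, and budgets $\Gamma,\Lambda>0$. As usual, $\phi(x_0)=l(s_0)=0$ for some letters $x_0,s_0$. (A zero budget amounts to deleting the letters of positive cost.) The channel law is $\prod_i W(y_i|x_i,s_i)$. The allowed inputs, and the *admissible* state sequences that form $\Omega$, are those satisfying

$$\sum_{i=1}^n\phi(x_i)\le n\Gamma,\qquad \sum_{i=1}^n l(s_i)\le n\Lambda .$$

A rate $R$ is achievable if there are codes with at least $e^{nR}$ messages whose error tends to zero as $n\to\infty$. The three error criteria above define three capacities,

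$$C_{\max}\le C_{\rm avg}\le C_{\rm ran}.$$

Let $\mathcal Q=\{Q:\mathbb E_Q\,l(S)\le\Lambda\}$. For $S\sim Q$, define

$$C(Q,\Gamma)=\max_{P_{UX|S}:\ \mathbb E\phi(X)\le\Gamma}\,[I(U;Y)-I(U;S)],\tag{3}$$

where $|\mathcal U|=|\mathcal X||\mathcal S|$ and $Y$ is generated from $(X,S)$ by $W$. By the Gel'fand–Pinsker theorem with an input cost ([12], [10, Ch. 7]), this is the average-error capacity when the states are i.i.d. with law $Q$.

Our objectives are to find $C_{\max}$ and $C_{\rm avg}$, and to determine how much common randomness can be worth for a general family.

### 3.2 Statement of the Main Results

**Theorem 1.** *For every constrained AVC with non-causal state information at the encoder,*

$$C_{\max}=C_{\rm avg}=C_{\rm ran}=C^*:=\inf_{Q\in\mathcal Q}C(Q,\Gamma).$$

*At every rate below $C^*$ there are deterministic codes whose maximal error decays exponentially in $n$.*

The value of $C_{\rm ran}$ is due to [19]. The statements about deterministic codes follow from the next theorem. Both theorems are proved in Section 5.

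**Theorem 2.** *Suppose that $\{W_s:s\in\Omega\}$ has a random code with $M$ messages and error at most $\varepsilon$. Let $\delta>0$ satisfy $\varepsilon+3\delta<1$, and put*

$$K=\lceil\delta^{-2}\ln(2|\Omega|)\rceil,\qquad H=\ln(8|\Omega|KM),\qquad D=\lceil\sqrt H\rceil .$$

*Then there is a deterministic code with maximal error at most $\varepsilon+3\delta$ and*

$$M'=\left\lfloor\frac{\delta^2M}{4H^2(2e)^D}\right\rfloor\tag{4}$$

*messages, provided that $M'\ge1$.*

For fixed $\delta$, the loss is $O(\sqrt{\ln(|\Omega|M)})$ nats. The following theorem, proved in Appendix B, shows that this order cannot be reduced, even for average error.

**Theorem 3.** *For every $N\ge2$ there is a family with $N$ inputs and $\ln|\Omega|\le(400\ln N+1)\ln N$ that has the following properties.*

1. *For each $M\le N$, some random code with $M$ messages has error at most $M/N$.*
2. *Every deterministic code with at least two messages has average error at least $1/5$.*

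**Discussion.** Theorem 2 does not require memorylessness. If $\ln M=O(n)$ and $\ln|\Omega|=o(n^2)$, the choice $\delta=1/n$ gives a loss of $o(n)$ nats. Thus common randomness does not increase the rate for any sequence of families of size $e^{o(n^2)}$. On the other hand, Theorem 3 with $N=2^n$ gives families of size $e^{O(n^2)}$ on which random codes achieve every rate below $\ln2$, while deterministic codes cannot reliably convey one bit.

As an example of Theorem 1, consider a binary memory in which the jammer may fix the outputs of a fraction $\Lambda<1$ of the cells. The other cells are binary symmetric channels with crossover probability $p$, and the input is unconstrained. A short prefix is useless here, since the jammer can overwrite it. Following [13], let $U=X$ be uniform on a working cell. On a stuck cell, let $U$ be the stuck value flipped with probability $p$. If $Q$ gives the stuck states total probability $\lambda$, then

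$$I(U;Y)-I(U;S)=H(U|S)-H(U|Y)\ge(1-\lambda)(\ln2-h_2(p)).$$

Revealing the states to the decoder gives the reverse bound on $C(Q,\Gamma)$. Hence $C_{\max}=(1-\Lambda)(\ln2-h_2(p))$.

## 4 Causal and Strictly Causal State Information

### 4.1 Setting and Objectives

The channel and the constraints are as in Subsection 3.1. The encoder now observes independent variables $T_i\sim V(\cdot|s_i)$ with values in $\mathcal T$. Given the input and the state, the channel output is independent of these observations. We assume that the vectors $V(\cdot|s)$, $s\in\mathcal S$, are linearly independent. Exact observation, $T_i=s_i$, is a special case.

A *causal* encoder sends $X_i=f_i(m,T_1,\dots,T_i)$. A *strictly causal* encoder may not use $T_i$. The input constraint must hold for every message, observation sequence and realization of the code. The capacities are defined as before, with the error probability averaged over the observations.

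To treat both cases together, let $\mathcal A$ be the set of all maps $\mathcal T\to\mathcal X$ in the causal case, and the set of constant maps in the strictly causal case. The encoder chooses $A_i\in\mathcal A$ from the message and the past observations, and sends $A_i(T_i)$. Put

$$\bar W(y|a,s)=\sum_tV(t|s)W(y|a(t),s),\qquad \bar W_Q(y|a)=\sum_sQ(s)\bar W(y|a,s).$$

Our objective is again to compare deterministic codes with random codes.

### 4.2 Main Results

The following theorem is proved in Appendix C.

**Theorem 4.** *In both the causal and the strictly causal case, $C_{\rm avg}=C_{\rm ran}$ for all $W$, $\Gamma$ and $\Lambda$. In the strictly causal case, identifying $\mathcal A$ with $\mathcal X$,*

$$C_{\rm avg}=\max_{P:\ \mathbb E_P\phi(X)\le\Gamma}\ \min_{Q\in\mathcal Q}I(P,\bar W_Q).\tag{5}$$

*In the causal case without an input constraint,*

$$C_{\rm avg}=\max_{P\text{ on }\mathcal A}\ \min_{Q\in\mathcal Q}I(P,\bar W_Q).\tag{6}$$

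**Discussion.** For exact observations, (6) was obtained in [19] under a non-symmetrizability hypothesis. In the causal case with an input constraint, we prove that the two capacities are equal but do not evaluate their common value.

Past states do not increase the random-code capacity, but they can change the deterministic one drastically. Take $Y=X\oplus S$ with Hamming costs and $\Gamma<\Lambda<1/2$. Without observations, $C_{\rm avg}=0$, because the jammer can add a codeword [9]. If the encoder sees past states through a binary symmetric channel with crossover probability $0.49$, then (5) gives

$$C_{\rm avg}=h_2(\Gamma+\Lambda-2\Gamma\Lambda)-h_2(\Lambda)>0.$$

Crossover probability $1/2$ shows that some assumption on $V$ is necessary.

Average error cannot be replaced by maximal error in Theorem 4. On the same channel, with exact strictly causal observations and no input constraint, the maximal-error problem is Berlekamp's problem of error correction with feedback. Its capacity is zero for $\Lambda>1/3$ [5], whereas $C_{\rm ran}=\ln2-h_2(\Lambda)$.

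## 5 Proofs of Theorems 1 and 2

### 5.1 Preparatory Steps

**1. Random codes.** The first lemma is essentially known [17, 19]. Appendix A includes a proof, based on the ensemble used in [17, 22].

**Lemma 1.** *In the setting of Theorem 1, $C_{\rm ran}\le C^*$. For $0<R<C^*$ there are random codes with $\lceil e^{nR}\rceil$ messages and exponentially decaying error.*

**2. From a random code to a list code.** Assume the hypotheses of Theorem 2, and draw $K$ independent realizations $(f_k,g_k)$ of the random code. For a given $s$, their error averaged over $k$ and $m$ exceeds $\varepsilon+\delta$ with probability at most $e^{-2K\delta^2}<1/|\Omega|$. Fix realizations for which this happens for no $s$.

Call the elements of $\mathcal C=[K]\times[M]$ *codewords*. To send $v=(k,m)$ in state $s$ means to use the input $f_k(m,s)$. Let $P_{s,v}$ be the resulting output law. Define the list

$$\mathcal L(y)=\{(k,g_k(y)):k\in[K]\},$$

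and the set of codewords that are *usable* in state $s$,

$$\mathcal G_s=\big\{v:\ P_{s,v}\{v\notin\mathcal L(Y)\}\le\varepsilon+2\delta\big\}.$$

By Markov's inequality, the fraction of unusable codewords is at most $(\varepsilon+\delta)/(\varepsilon+2\delta)\le1-\delta$. Hence

$$|\mathcal G_s|\ge\delta KM.\tag{7}$$

Let $p_{s,v}(v')=P_{s,v}\{v'\in\mathcal L(Y)\}$. Every list has $K$ elements, so

$$\sum_{v'}p_{s,v}(v')=K.\tag{8}$$

Set $\eta=\delta/(2H)$. We call $v'$ *heavy* for $(s,v)$ if $p_{s,v}(v')>\eta$, and *light* otherwise.

**3. Three properties of good codes.** We now discard most codewords and place the others in bins. A codeword that belongs to a bin is called *retained*. The next lemma is proved in Appendix A.

**Lemma 2.** *There are disjoint bins $\mathcal B_1,\dots,\mathcal B_{M'}\subseteq\mathcal C$ such that, for all $s\in\Omega$, $j\in[M']$ and $v\in\mathcal C$:*

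*(i) $|\mathcal B_j\cap\mathcal G_s|\ge2^DH$;*

*(ii) fewer than $D$ retained codewords are heavy for $(s,v)$;*

*(iii) the sum of $p_{s,v}(v')$ over the retained codewords $v'$ that are light for $(s,v)$ is at most $\delta$.*

### 5.2 Derivation

Fix bins as in Lemma 2. For each unordered pair of retained codewords in different bins, choose a winner by an independent fair coin. Say that $v\in\mathcal B_j\cap\mathcal G_s$ is *safe for $s$* if it defeats every retained codeword outside $\mathcal B_j$ that is heavy for $(s,v)$.

Fix $(s,j)$. By (ii), each $v\in\mathcal B_j\cap\mathcal G_s$ is safe with probability at least $2^{-D}$. This event depends only on the coins of pairs $\{v,v'\}$ with $v'\notin\mathcal B_j$. Distinct members of $\mathcal B_j$ use disjoint sets of coins, so these events are independent. By (i), the probability that the bin contains no safe codeword is at most

$$(1-2^{-D})^{2^DH}\le e^{-H}.$$

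There are at most $|\Omega|KM=e^H/8$ pairs $(s,j)$. We may therefore fix the winners so that every bin contains a safe codeword for every $s$.

*Encoder.* Given the message $j\in[M']$ and the state $s$, send the first codeword of $\mathcal B_j$ that is safe for $s$.

*Decoder.* Look for a retained member of $\mathcal L(y)$ that defeats all retained members of $\mathcal L(y)$ in other bins, and output its bin index. Two such codewords cannot lie in different bins, since each would have to defeat the other. If there is none, output $1$.

Suppose that $v\in\mathcal B_j$ is sent in state $s$. Since $v$ is usable, it is missing from $\mathcal L(Y)$ with probability at most $\varepsilon+2\delta$. By (iii), the list contains a retained light codeword with probability at most $\delta$. If neither event occurs, then $v$ is listed and all of its retained competitors in the list are heavy. It defeats those outside $\mathcal B_j$, and the decoder outputs $j$. Thus $e(j,s)\le\varepsilon+3\delta$ for all $j$ and $s$, which proves Theorem 2. ∎

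To prove Theorem 1, let $0<R<R'<C^*$. Apply Theorem 2 to the codes of Lemma 1 at rate $R'$, with $\delta=e^{-\beta n}$ and $0<2\beta<R'-R$. Since $|\Omega|\le|\mathcal S|^n$, we have $H=O(n)$, and (4) gives

$$\ln M'\ge nR'-2\beta n-O(\sqrt n)\ge nR$$

for large $n$. The maximal error decays exponentially. Every input of the new code is an input of the original code, so the input constraint holds. Therefore $C_{\max}\ge C^*$, and Lemma 1 supplies $C_{\rm ran}\le C^*$. ∎

## Appendix A - Proofs of Lemmas 1 and 2

### Proof of Lemma 1

*Converse.* If $\mathbb E_Ql(S)<\Lambda$, an i.i.d. state sequence with law $Q$ is admissible with probability tending to one. Extend each encoder by sending $x_0$ throughout on inadmissible sequences. Some realization of a reliable random code is then reliable for these i.i.d. states, so $C_{\rm ran}\le C(Q,\Gamma)$.

Every $Q\in\mathcal Q$ is a limit of such laws, obtained by mixing it with the point mass at $s_0$. The function $C(\cdot,\Gamma)$ is upper semicontinuous, since the objective in (3) is continuous and the feasible pairs $(Q,P_{UX|S})$ form a compact set. The bound therefore extends to all of $\mathcal Q$.

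*Direct part.* Put $\gamma=(C^*-R)/4$. For each type $Q\in\mathcal Q$, take a law $P_{SUX}$ attaining (3). Round each $nP_{SUX}(s,u,x)$ down. For each $s$, assign the remaining count to $(s,u_0,x_0)$, where $u_0$ is a fixed letter. The resulting joint type $P^Q$ has marginal $Q$, has cost at most $\Gamma$, and is within $O(1/n)$ of $P_{SUX}$. Write $I_Q$ for information computed under $P^Q\times W$. By uniform continuity, for large $n$ and all $Q$,

$$I_Q(U;Y)-I_Q(U;S)\ge C^*-\gamma.$$

For each message and each $Q$, independently draw a bin of $\lceil e^{n(I_Q(U;S)+\gamma)}\rceil$ independent words, uniform on the type class of $P^Q_U$. Given $m$ and a sequence $\mathbf s$ of type $Q$, the encoder takes the first $\mathbf u$ in bin $(m,Q)$ for which $(\mathbf s,\mathbf u)$ has type $P^Q_{SU}$. It sends an $\mathbf x$ completing the joint type $P^Q$. If no such $\mathbf u$ exists, it sends $x_0$ throughout. By (1), this event has doubly exponentially small probability.

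The decoder assigns the metric $\hat I(\mathbf u';\mathbf y)-I_{Q'}(U;S)$ to each word $\mathbf u'$ in each bin $(m',Q')$, and outputs the message of a maximizer. By Hoeffding's inequality and uniform continuity, the metric of the selected word is at least $C^*-2\gamma$, except with exponentially small probability, uniformly in $(m,\mathbf s)$. The words of other messages are independent of $\mathbf Y$. By (2), the probability that one of them reaches this level is at most a polynomial in $n$ times

$$e^{n(R+\gamma)}e^{-n(C^*-2\gamma)}=e^{-n\gamma}.\qquad∎$$

### Proof of Lemma 2

Note that $H>1$ and $D\ge2$. Put $\rho=\eta e^{-D}/K$. Retain each codeword independently with probability $\rho$, and place each retained codeword in an independent, uniformly chosen bin.

(i) The count is binomial. By (4) and (7), its mean $\mu$ satisfies

$$\mu\ge\delta KM\rho/M'\ge2^{D+1}H\ge8H.$$

By the Chernoff bound, it falls below $\mu/2$ with probability at most $e^{-\mu/8}\le e^{-H}$.

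(ii) By (8), at most $K/\eta$ codewords are heavy for $(s,v)$. The probability that some $D$ of them are retained is at most

$$(\rho K/\eta)^D=e^{-D^2}\le e^{-H}.$$

(iii) Let $Z$ be the sum in question divided by $\eta$. It is a sum of independent variables in $[0,1]$, and $\mathbb EZ\le\rho K/\eta=e^{-D}$. Since $e^z\le1+(e-1)z$ on $[0,1]$, we get $\mathbb Ee^Z\le\exp\{(e-1)e^{-D}\}\le e$. As $\delta/\eta=2H$,

$$\Pr\{Z>\delta/\eta\}\le e^{1-2H}\le e^{-H}.$$

Each property involves at most $|\Omega|KM=e^H/8$ events. All three therefore hold with probability at least $5/8$. ∎

## Appendix B - Proof of Theorem 3

Let $L=\lfloor400\ln N\rfloor+1$ and $\Omega=[N]^L$. On input $x\in[N]$ in state $s=(s_1,\dots,s_L)$, the channel outputs the unordered set $\{x,s_J\}$, where $J$ is uniform on $[L]$.

For part 1, choose a uniformly random injection $c:[M]\to[N]$ and send $c(m)$. The decoder outputs a message whose codeword is in the received set. An error requires $s_J=c(m')$ for some $m'\ne m$, which has probability at most $M/N$.

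For part 2, consider a deterministic code with $M\ge2$ messages and average error $\varepsilon$. Let $F_m(x,z)$ be the indicator of $g(\{x,z\})=m$. Extend this symmetric function bilinearly to distributions. At most $N^2$ of the functions $F_m(x,\cdot)$ are not identically zero.

Given a law $\mu$ on $[N]$, draw $s_1,\dots,s_L$ independently from $\mu$. Since $N^2e^{-L/200}<1$, Hoeffding's inequality yields a state $s$ for which

$$\frac1L\sum_jF_m(x,s_j)\le F_m(x,\mu)+\frac1{20}\qquad\text{for all }m,x.$$

The code has average error at most $\varepsilon$ in this state. Consequently, for every $\mu$,

$$\max_{x_1,\dots,x_M}\frac1M\sum_mF_m(x_m,\mu)\ge\frac{19}{20}-\varepsilon.$$

By the minimax theorem, there are laws $\nu_1,\dots,\nu_M$ such that $M^{-1}\sum_mF_m(\nu_m,z)\ge\frac{19}{20}-\varepsilon$ for every $z$. Average this inequality over $z\sim M^{-1}\sum_{m'}\nu_{m'}$. For $m\ne m'$, symmetry gives $F_m(\nu_m,\nu_{m'})+F_{m'}(\nu_{m'},\nu_m)\le1$. Hence

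$$\frac{19}{20}-\varepsilon\le\frac1{M^2}\left(M+\binom M2\right)\le\frac34,$$

and so $\varepsilon\ge1/5$. ∎

## Appendix C - Proof of Theorem 4

Assume $C_{\rm ran}>0$, and fix $0<R<C_{\rm ran}$ and $\varepsilon>0$. Throughout, $n$ is sufficiently large. We transmit the key of a random code by sparse pilot symbols. The pilots also carry a nonce that the jammer does not know, and they quote all nonces that the decoder may have heard earlier.

### Step 1: A keyed code that tolerates overwriting

We claim that there are $\alpha>0$ and $K=n^2$ deterministic codes $(f_k,g_k)$, each with $M=\lceil e^{nR}\rceil$ messages, with the following property. For every $m$ and every admissible $\mathbf s$, if $k$ is uniform and $\tilde{\mathbf Y}$ is the output produced by $f_k$, then

$$\Pr\{g_k(\mathbf y)=m\text{ for all }\mathbf y\text{ within Hamming distance }\alpha n\text{ of }\tilde{\mathbf Y}\}\ge1-\varepsilon.\tag{C.1}$$

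Take $R<R'<C_{\rm ran}$ and a random code $(f,g)$ with $M_1\ge e^{nR'}$ messages and error at most $\varepsilon/3$. Encode $m$ as $\pi(m)$, where $\pi:[M]\to[M_1]$ is an independent uniform injection. On receiving $\mathbf y$, output an $m$ such that $g(\mathbf y')=\pi(m)$ for some $\mathbf y'$ within distance $\alpha n$ of $\mathbf y$.

The event in (C.1) can fail in two ways. Either $g(\tilde{\mathbf Y})\ne\pi(m)$, or $g$ maps a word within distance $2\alpha n$ of $\tilde{\mathbf Y}$ to some $\pi(m')$ with $m'\ne m$. The first event has probability at most $\varepsilon/3$. Given $(f,g,\pi(m),\tilde{\mathbf Y})$, each $\pi(m')$ is uniform on $M_1-1$ values. The second event therefore has probability at most

$$e^{n(h_2(2\alpha)+2\alpha\ln|\mathcal Y|)}\frac{M}{M_1-1}\le\frac\varepsilon3$$

for a small fixed $\alpha$. Now draw $n^2$ independent realizations of this code. For a given $(m,\mathbf s)$, they violate (C.1) with probability at most $e^{-2n^2\varepsilon^2/9}$. A union bound proves the claim.

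### Step 2: The pilot positions

Define the matrix

$$\Phi(Q)(a,y)=\bar W_Q(y|a)-\frac1{|\mathcal A|}\sum_{a'}\bar W_Q(y|a').$$

It is linear in $Q$, and $\|\Phi(Q)\|\le1$. If $\Phi(Q)=0$ for some $Q\in\mathcal Q$, then i.i.d. states with law $Q$ make the output independent of the message and the code. By the central limit theorem, these states are admissible with probability at least $1/3$. This contradicts $C_{\rm ran}>0$. By compactness,

$$\kappa:=\min_{Q\in\mathcal Q}\|\Phi(Q)\|>0.$$

Let $\phi_{\max}$ be the largest input cost and $\phi_+$ the smallest positive one, with $\phi_+=1$ if there is none. Choose an integer $J$ such that

$$\phi_{\max}/J<\Gamma,\qquad(1+\phi_{\max}/\phi_+)/J<\alpha.\tag{C.2}$$

Put $B=\lceil8/\kappa\rceil$ and $\nu=\lfloor n/(BJ)\rfloor$. Split the first $BJ\nu$ positions into consecutive blocks $\mathcal I_1,\dots,\mathcal I_B$, each consisting of $\nu$ groups of $J$ positions.

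For an admissible $\mathbf s$, let $Q_b$ be its type in block $b$. The average of the $Q_b$ is within $O(1/n)$ of $\mathcal Q$, so $B^{-1}\sum_b\|\Phi(Q_b)\|\ge3\kappa/4$. At least two blocks must have $\|\Phi(Q_b)\|\ge\kappa/2$. Otherwise this average would be at most $1/B+\kappa/2\le5\kappa/8$.

For each key $k$, form a pilot set $\mathcal P_k$ by choosing one position uniformly from each group, with all choices independent. Let $Q_{b,k}$ be the type of $\mathbf s$ on $\mathcal P_k\cap\mathcal I_b$. Call $k$ *fit for $\mathbf s$* if

$$\|\Phi(Q_{b,k})\|\ge\kappa/4\quad\text{for at least two blocks }b.\tag{C.3}$$

The type $Q_{b,k}$ is an average of $\nu$ independent terms and has mean $Q_b$. Each key is therefore unfit with probability at most $\varepsilon/2$. More than $\varepsilon K$ keys are unfit with probability at most $e^{-n^2\varepsilon^2/2}$. We fix the pilot sets so that, for every admissible $\mathbf s$, at most $\varepsilon K$ keys are unfit.

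### Step 3: Two properties of good pilot words

By the assumption on $V$, there are functions $\psi_s:\mathcal T\to\mathbb R$ with $\sum_tV(t|s')\psi_s(t)=\mathbb 1\{s=s'\}$. Define the constants

$$\Psi=\max_t\sum_s|\psi_s(t)|,\qquad\theta=\frac{\kappa}{24|\mathcal A|},\qquad L=\left\lceil\frac{|\mathcal A||\mathcal Y|\Psi^2J}{\theta^2}\right\rceil.$$

A *header* is a triple $h=(k,r,\mathcal N)$, consisting of a key $k\in[K]$, a nonce $r\in[n]$, and a set $\mathcal N\subseteq[n]$ of size at most $BL$. It *mentions* the elements of $\{r\}\cup\mathcal N$. The set $\mathcal H$ of headers has size polynomial in $n$.

For each header $h$ with key $k$, draw pilot symbols $c_i(h)$, $i\in\mathcal P_k$, uniformly from $\mathcal A$, with all draws independent. Put

$$\xi_i^{h,a}=\mathbb 1\{c_i(h)=a\}-1/|\mathcal A|\quad\text{for }i\in\mathcal P_k,$$

and $\xi_i^{h,a}=0$ elsewhere. For a real array $z=(z_i(y))$, define the *score*

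$$\sigma_b(h,z)=\max_{a,y}\Big|\frac1\nu\sum_{i\in\mathcal I_b}\xi_i^{h,a}z_i(y)\Big|.$$

This is a seminorm in $z$. We show that the following two properties hold with probability tending to one, and then fix pilot words that have both.

**Property A.** *For every block $b$ and every array with entries bounded by $\Psi$ in absolute value, at most $L$ headers have score at least $2\theta$.*

By Hoeffding's inequality and a union bound, with probability tending to one,

$$\Big|\sum_{i\in\mathcal I_b}\xi_i^{h,a}\xi_i^{h',a}\Big|\le n^{2/3}\qquad\text{for all }b,\ a\text{ and }h\ne h'.$$

Suppose that $j$ headers reach $2\theta$ at the same pair $(a,y)$. Add their vectors $(\xi_i^{h,a})_{i\in\mathcal I_b}$ with the appropriate signs, and take the inner product with $(z_i(y))_{i\in\mathcal I_b}$. Each of the $j$ vectors has squared length at most $\nu$, so the Cauchy–Schwarz inequality gives

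$$(2\theta\nu j)^2\le\Psi^2J\nu\,(j\nu+j^2n^{2/3}).$$

Since $n^{2/3}/\nu\to0$, this forces $j\le\Psi^2J/\theta^2$. Summing over $(a,y)$ proves Property A.

For the second property, fix $\mathbf s\in\mathcal S^n$ and $\mathbf d\in\mathcal A^n$. For a header $h$ with key $k$, let

$$w_i^h(y)=\begin{cases}\bar W(y|c_i(h),s_i),&i\in\mathcal P_k,\\ \bar W(y|d_i,s_i),&i\notin\mathcal P_k.\end{cases}$$

**Property B.** *For every $(\mathbf s,\mathbf d)$ there is a set $\mathcal R(\mathbf s,\mathbf d)\subseteq[n]$, of size bounded independently of $n$, $\mathbf s$ and $\mathbf d$, such that the following holds. If $r\notin\mathcal R(\mathbf s,\mathbf d)$ and a header $h$ with key $k$ mentions $r$, then in every block $b$,*

$$\sigma_b(h,w^h)\ge\|\Phi(Q_{b,k})\|/|\mathcal A|-\theta,\tag{C.4}$$

$$\sigma_b(h',w^h)\le\theta\quad\text{for every }h'\ne h\text{ that mentions }r.\tag{C.5}$$

To prove this, fix $(b,\mathbf s,\mathbf d)$ and consider

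$$\frac1\nu\sum_{i\in\mathcal I_b}\xi_i^{h',a}w_i^h(y).$$

Over the random pilot words, this is an average of $\nu$ independent terms in $[-1,1]$. Its mean is $0$ if $h'\ne h$, and $\Phi(Q_{b,k})(a,y)/|\mathcal A|$ if $h'=h$. Call an ordered pair $(h,h')$, with $h=h'$ allowed, *bad* if the average deviates from its mean by more than $\theta$ for some $(a,y)$. A given pair is bad with probability at most

$$2|\mathcal A||\mathcal Y|e^{-\nu\theta^2/2}\le e^{-\beta n},$$

for a constant $\beta>0$.

Pairs with no header in common are bad independently. The probability that some $(b,\mathbf s,\mathbf d)$ has $D_0$ mutually disjoint bad pairs is thus at most

$$B(|\mathcal S||\mathcal A|)^n\big(|\mathcal H|^2e^{-\beta n}\big)^{D_0}.$$

This tends to zero for a large constant $D_0$. Outside this event, take a maximal disjoint collection of bad pairs for each $(b,\mathbf s,\mathbf d)$. It involves at most $2D_0$ headers, and by maximality every bad pair contains one of them.

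Let $\mathcal R(\mathbf s,\mathbf d)$ consist of all nonces mentioned by these headers, over all $b$. Its size is at most $2D_0B(BL+1)$. If both members of a pair mention a nonce outside this set, the pair is not bad. This gives (C.4) and (C.5).

### Step 4: The deterministic code

The message is a triple $(m,k,r)\in[M]\times[K]\times[n]$.

*Data.* The encoder runs $f_k$ on $m$ and on its observations. This produces maps $\tilde A_i\in\mathcal A$ and virtual inputs $\tilde X_i=\tilde A_i(T_i)$. Put $d_i=\tilde A_i$ as long as

$$\sum_{j<i}\phi(\tilde X_j)\le n\Gamma-(n/J+1)\phi_{\max}.$$

Afterwards, obtain $d_i$ from $\tilde A_i$ by replacing each value of positive cost by $x_0$. At positions outside $\mathcal P_k$, the encoder uses $A_i=d_i$.

*Pilots.* After time $i$, the encoder computes

$$z_i^{\rm enc}(y)=\sum_s\psi_s(T_i)\bar W(y|A_i,s),$$

which is bounded by $\Psi$ in absolute value. It *suspects* $h$ in block $b$ if $\sigma_b(h,z^{\rm enc})\ge2\theta$. Let $\mathcal N_b$ be the set of nonces of the headers suspected in blocks before $b$. By Property A, $|\mathcal N_b|\le BL$, so $h_b=(k,r,\mathcal N_b)$ is a header. At positions $i\in\mathcal P_k\cap\mathcal I_b$, the encoder uses $A_i=c_i(h_b)$.

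Each $A_i$ depends only on the message and the past observations. The data cost at most $n\Gamma-n\phi_{\max}/J$ and the pilots at most $n\phi_{\max}/J$, so the input constraint holds. The virtual inputs also obey the constraint, so at most $(n/J+1)\phi_{\max}/\phi_+$ of them are replaced by $x_0$. By (C.2), the actual and the virtual inputs differ in at most $\alpha n$ positions.

*Decoder.* Put $z_i^{\rm dec}(y)=\mathbb 1\{Y_i=y\}$. The decoder *hears* $h$ in block $b$ if $\sigma_b(h,z^{\rm dec})\ge4\theta$. Call $(b,h)$ *complete* if $h$ is heard in block $b$ and mentions the nonce of every header heard in an earlier block. The decoder selects a complete pair with the largest $b$, reads its key $\hat k$ and its nonce $\hat r$, and outputs $(g_{\hat k}(\mathbf Y),\hat k,\hat r)$. If there is no complete pair, it outputs a fixed message.

### Step 5: The probability of error

Fix an admissible $\mathbf s$, and let $(m,k,r)$ be uniform. Put $\bar z_i(y)=\bar W(y|A_i,s_i)$. With probability at least $1-2\varepsilon-o(1)$, uniformly in $\mathbf s$, all of the following hold.

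1. *The key $k$ is fit for $\mathbf s$.* By Step 2, this fails with probability at most $\varepsilon$.

2. *The nonce $r$ lies outside $\mathcal R(\mathbf s,\mathbf d)$.* The sequence $\mathbf d$ is a function of $(m,k,\mathbf T)$, which is independent of $r$. The failure probability is $O(1/n)$.

3. *For all $b$ and $h$, both $\sigma_b(h,z^{\rm enc}-\bar z)$ and $\sigma_b(h,z^{\rm dec}-\bar z)$ are at most $\theta$.* Given the message and the past observations and outputs, both $z_i^{\rm enc}$ and $z_i^{\rm dec}$ have mean $\bar z_i$. Azuma's inequality and a union bound over polynomially many $(b,h,a,y)$ give an exponentially small failure probability.

4. *The correct key decodes the data: $g_k(\mathbf Y)=m$.* Set $\tilde Y_i=Y_i$ where the actual and virtual inputs agree. Elsewhere, draw $\tilde Y_i$ independently from $W(\cdot|\tilde X_i,s_i)$. Then $\tilde{\mathbf Y}$ has the output law of $f_k$ and is within distance $\alpha n$ of $\mathbf Y$. By (C.1), the failure probability is at most $\varepsilon$.

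Assume that all four hold. In block $b$ we have $\bar z=w^{h_b}$. Let $b_1<b_2$ be two blocks satisfying (C.3). By (C.4), in each of them the true header has score at least $5\theta$ against $\bar z$. By item 3, it is heard in both.

Item 3 also shows that every heard header is suspected. Hence $(b_2,h_{b_2})$ is complete, and the pair $(b,h)$ selected by the decoder has $b\ge b_2>b_1$. Since $h_{b_1}$ was heard in an earlier block, $h$ mentions $r$.

If $h\ne h_b$, then (C.5) and item 3 give $\sigma_b(h,z^{\rm dec})\le2\theta$. This is impossible, because $h$ is heard. Therefore $h=h_b$ and $(\hat k,\hat r)=(k,r)$. By item 4, the whole message is decoded correctly. Since $R$ and $\varepsilon$ were arbitrary, $C_{\rm avg}=C_{\rm ran}$.

### Step 6: The formulas

Without state information, the random-code capacity of a constrained AVC is $\max_P\min_QI(P,W_Q)$, where $W_Q$ is the channel averaged over $Q$, and $P$ and $Q$ range over the laws meeting the two cost constraints [8]. Applied to $\bar W$, this shows that $C_{\rm ran}$ is at least the right-hand side of (5) or (6), respectively.

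Conversely, take i.i.d. states with $\mathbb E_Ql(S)<\Lambda$, and fix a realization of the code that is reliable for them. Given the message and the past observations and outputs, $Y_i$ has law $\bar W_Q(\cdot|A_i)$. The mutual information between the message and $\mathbf Y$ is therefore at most $\sum_iI(A_i;Y_i)$. Fano's inequality and concavity give $C_{\rm ran}\le\max_PI(P,\bar W_Q)$, with $P$ ranging as in (5) or (6). By continuity, this holds for all $Q\in\mathcal Q$. Finally, $I(P,\bar W_Q)$ is concave in $P$ and convex in $Q$, so the maximum and the minimum may be exchanged. ∎
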